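\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand\themthm{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\fra}{\mathfrak{a}}
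\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frz}{\mathfrak{z}}

\begin{document}

\title[Almost pseudo-Hermitian manifolds of finite volume]{Rigidity of almost pseudo-Hermitian manifolds of finite volume and cohomogeneity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be an almost pseudo-Hermitian manifold of finite volume. We prove that the identity component of its automorphism group is compact if it has an orbit of codimension at most one. The homogeneous case answers a question of Baues, Globke and Zeghib. If moreover $M$ is compact with first Betti number at most one, then the full automorphism group is compact. Both bounds are sharp, already for compact complex manifolds. The proofs rest on a structure theorem for Lie groups that preserve a finite measure and a two-form, which need not be closed. It also implies that a connected transitive group of automorphisms of an almost symplectic manifold of finite volume has compact closure whenever it preserves an affine connection or an almost complex structure.
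\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Compactness of automorphism groups of indefinite structures}

A compact pseudo-Riemannian manifold may have a non-compact isometry group, and Gromov's programme on rigid geometric structures \cite{gromov} asks for a description of the cases in which this happens. Homogeneity does not exclude it, not even for simply connected manifolds \cite{BGZsc}. The situation changes when the metric comes with a compatible almost complex structure.

An \emph{almost pseudo-Hermitian manifold} is a manifold $M$ with an almost complex structure $J$ and a pseudo-Riemannian metric $\g$ for which $J$ is orthogonal. It is \emph{pseudo-Hermitian} if $J$ is integrable. Its fundamental two-form is $\omega=\g(J\cdot,\cdot)$. We write $\Aut(M)$ for the Lie group of diffeomorphisms preserving $\g$ and $J$.

\subsubsection{The closed case}
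Zwart and Boothby \cite{ZB} determined the structure of Lie groups acting transitively on compact symplectic manifolds. Dorfmeister and Guan \cite{DG} classified the compact homogeneous pseudo-K\"ahler manifolds, for which $\Aut(M)^\circ$ turns out to be compact.

\subsubsection{The integrable case}
The closest earlier work is that of Baues, Globke and Zeghib \cite{BGZ}. They showed that a homogeneous almost pseudo-Hermitian manifold of finite volume is compact, and that $\Aut(M)^\circ$ has compact Levi factor and at most two-step nilpotent radical \cite[Theorem A]{BGZ}. For integrable $J$ they used the Tits fibration to prove that $\Aut(M)^\circ$ is compact, and that $\Aut(M)$ is compact when $M$ is simply connected \cite[Theorem C, Corollary D]{BGZ}. After their Theorem C they raise the question whether $\Aut(M)^\circ$ remains compact without integrability.

\subsection{Statement of the main results}

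The answer is positive, and homogeneity can be weakened as well.

\begin{mthm}\label{mthm:compact}
Let $M$ be an almost pseudo-Hermitian manifold of finite volume. If $\Aut(M)^\circ$ has an orbit of codimension at most one, then $\Aut(M)^\circ$ is compact.
\end{mthm}

In particular, the homogeneous almost pseudo-Hermitian manifolds of finite volume are exactly the quotients $G/H$ of compact connected Lie groups, equipped with an isotropy invariant complex structure and non-degenerate Hermitian form on the tangent space at the base point.

For the full automorphism group we obtain the following.

\begin{mthm}\label{mthm:full}
Let $M$ be a compact almost pseudo-Hermitian manifold such that $\Aut(M)^\circ$ has an orbit of codimension at most one.
\begin{enumerate}
\item If the first Betti number satisfies $b_1(M)\leq1$, then $\Aut(M)$ is compact.
\item If $M$ is homogeneous, with arbitrary $b_1(M)$, then the quotient of $\Aut(M)$ by a compact normal subgroup is an arithmetic group.
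\end{enumerate}
\end{mthm}

Here \emph{arithmetic} means commensurable with the group of integer points of a linear algebraic group defined over $\QQ$. Neither the bound on the codimension nor the bound on $b_1$ can be improved, even for compact complex manifolds.

\begin{mthm}\label{mthm:sharp}\leavevmode
\begin{enumerate}
\item The simply connected manifold $S^2\times(S^3)^4$ has a real analytic pseudo-Hermitian structure for which $\Aut(M)^\circ$ is non-compact and has orbits of codimension two.
\item The manifold $T^2\times S^3\times S^3$, which has $b_1=2$, has a homogeneous pseudo-Hermitian structure for which $\Aut(M)$ is non-compact.
\end{enumerate}
\end{mthm}

Both metrics have complex index one, so they are Hermite-Lorentz metrics in the sense of \cite{BAZ}. D'Ambra \cite{dambra} proved that simply connected compact analytic Lorentz manifolds have compact isometry groups, and gave a counterexample of real index two. By (1), her theorem fails for Hermite-Lorentz metrics on complex manifolds too.

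\medskip

In the homogeneous case most of the rigidity comes from the two-form alone. The volume of a non-degenerate two-form is that of its top exterior power.

\begin{mthm}\label{mthm:symplectic}
Let $G$ be a connected Lie group that acts transitively and effectively on $M$ and preserves a non-degenerate two-form $\omega$ of finite volume. Then $M$ is compact, and the Lie algebra of $G$ is
\begin{equation}\label{eq:structure}
\frg=\frk\times(\fra\ltimes\frv).
\end{equation}
Here $\frk$ is compact semisimple, $\fra$ is abelian, $\frv=[\fra,\frv]$ is at most two-step nilpotent, and $\fra$ acts on $\frv$ semisimply with imaginary eigenvalues.
\end{mthm}

\begin{mcor}\label{mcor:equiv}
In the situation of Theorem \ref{mthm:symplectic}, the following are equivalent:
\begin{enumerate}
\item $G$ is contained in a compact Lie group of diffeomorphisms of $M$.
\item $G$ preserves an affine connection (as it does if it preserves a pseudo-Riemannian metric).
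\item $G$ preserves an almost complex structure.
\item $\frv=0$.
\end{enumerate}
\end{mcor}

No compatibility with $\omega$ is required in (2) or (3). For closed $\omega$, Theorem \ref{mthm:symplectic} is due to Zwart and Boothby \cite{ZB}, and then $\frv$ is abelian. For closed $\omega$ and an invariant pseudo-Riemannian metric, compactness is \cite[Theorem A.7]{BGZ}.

\subsection{Additional remarks on the proofs}

As in \cite{BGZ}, we pull the invariant tensors back to the Lie algebra and use the finite measure to control the adjoint action on them. That the Levi factor in \eqref{eq:structure} is compact and the nilradical at most two-step nilpotent is already \cite[Theorem 4.8]{BGZ}, and we reprove it on the way. The new points are that the Levi factor commutes with the radical, and that $\frv\neq0$ forces the existence of a special two-dimensional ideal. In the homogeneous case this ideal contains a vector field whose linearization at a zero has real rank one. No almost complex structure is invariant by such a field. This argument takes the place of the Tits fibration.

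The ideal $\frv$ can be non-abelian (Example \ref{ex:heis}). This example contradicts the auxiliary statement \cite[Theorem 4.15 (1)]{BGZ}. None of our proofs depends on the results of \cite{BGZ}.

\subsection*{Notations and conventions}

Manifolds are smooth and connected, but their open subsets may be disconnected. The Lie algebra $\frg$ of a group of diffeomorphisms is viewed as a Lie algebra of vector fields. For a subspace $\frb\subseteq\frg$ and a point $p$ we put $\frb(p)=\{x(p)\mid x\in\frb\}$, and $\frg_p$ is the subalgebra of fields vanishing at $p$. A Lie algebra is of \emph{compact type} if it is the product of a compact semisimple and an abelian Lie algebra. A connected Lie group with such a Lie algebra has compact adjoint group. An \emph{orthogonal module} is a finite-dimensional real module with an invariant positive definite scalar product. Numbered references to \cite{BGZ} are to the arXiv version.

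\section{Dynamics of automorphism groups in finite volume}

\subsection{Affine transformations}\label{sec:affine}

We use the following classical fact \cite[Chapter I, \S3 and Chapter II, \S1]{kobayashi}. The group $\Aff(M,\nabla)$ of an affine connection is a Lie group, and for every frame $u$ the map $\phi\mapsto D\phi(u)$ embeds it as a closed submanifold of the frame bundle. In particular, an element of its Lie algebra is determined by its one-jet at any point. This applies to $\Aut(M)$, which is a closed subgroup of the affine group of the Levi-Civita connection.

\subsection{The characteristic map}

The next lemma is a version of \cite[Theorem 3.7]{BGZ}. The idea goes back to Furstenberg and Zimmer, see \cite[\S3.2]{zimmer}.

\begin{lem}\label{lem:bounded}
Let $B$ be a group of diffeomorphisms of an open subset $M'\subseteq M$. Assume that $B$ normalizes a finite-dimensional Lie algebra $\frg$ of vector fields, and preserves a field $\theta$ of bilinear forms and a finite measure $\mu$ of full support on $M'$. Let $U$ be the span of the functions $\theta(x,y)$ on $M'$, where $x,y\in\frg$. Then $B$ preserves a positive definite scalar product on $U$.
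\end{lem}

\begin{proof}
The space $U$ is finite-dimensional and $B$-invariant. The function $N(u)=\int\min(1,|u|)\,d\mu$ on $U$ is continuous, $B$-invariant, positive outside $0$ and non-decreasing along rays. For small $\varepsilon>0$, the set $\{N<\varepsilon\}$ is therefore a bounded invariant neighbourhood of $0$. Hence the image of $B$ in $\GL(U)$ has compact closure.
\end{proof}

The map $\theta:\frg\otimes\frg\to U$ is equivariant and onto. An element of $B$ that is unipotent on $\frg$ is thus unipotent and orthogonal on $U$, so it acts trivially on $U$. If $B$ is a Lie group with Lie algebra $\frg$, then $U$ is an orthogonal $\frg$-module, and in the same way
\begin{equation}\label{eq:nilinv}
\theta([n,x],y)+\theta(x,[n,y])=0\quad\text{whenever $\ad(n)$ is nilpotent.}
\end{equation}

\subsection{A compactness criterion}

Let $M$ be almost pseudo-Hermitian, and let $\frg$ be the Lie algebra of $\Aut(M)$. For $p\in M$ define the complex linear map
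\[
\ev_p:\frg\otimes\CC\to\Tan_pM,\qquad x+iy\mapsto x(p)+Jy(p).
\]
It is onto if $\frg(p)$ has codimension at most one, because a real hyperplane is not $J$-invariant.

\begin{lem}\label{lem:criterion}
Assume that $M$ has finite volume and that $\Aut(M)^\circ$ has an orbit of codimension at most one. A closed subgroup $B\subseteq\Aut(M)$ whose image in $\GL(\frg)$ has compact closure is compact.
\end{lem}

\begin{proof}
The set $M'$ of points where $\ev_p$ is onto is open, invariant and non-empty. A $B$-invariant positive definite scalar product on $\frg\otimes\CC$ induces, as a quotient metric, a $B$-invariant Riemannian metric on $M'$. Fix $p\in M'$ and $r>0$ such that the closed ball of radius $2r$ about $p$ is compact. The $r$-balls centred on the orbit $Bp$ all have the same positive volume with respect to $\g$. A maximal disjoint family of them is thus finite, and the concentric closed $2r$-balls cover $Bp$. So the $B$-orbit of an orthonormal frame at $p$ lies in a compact subset of the frame bundle. By Section \ref{sec:affine}, $B$ is compact.
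\end{proof}

\section{Equivariant skew-symmetric forms on Lie algebras}

\subsection{Forms with values in an orthogonal module}

\begin{definition}
An \emph{equivariant skew form} on a real Lie algebra $\frg$ is a skew-symmetric bilinear map $\Omega:\frg\times\frg\to U$, whose values span an orthogonal $\frg$-module $(U,\varrho)$, such that
\[
\varrho(x)\Omega(y,z)=\Omega([x,y],z)+\Omega(y,[x,z]).
\]
Its \emph{kernel} is $\frj=\{x\in\frg\mid\Omega(x,\frg)=0\}$.
\end{definition}

The kernel is an ideal and acts trivially on $U$. So $\Omega$ descends to an equivariant skew form with trivial kernel on $\frg/\frj$. By Lemma \ref{lem:bounded}, a two-form $\omega$ that is invariant by a Lie group preserving a finite measure of full support defines an equivariant skew form $\Omega(x,y)=\omega(x,y)$.

The goal of this section is:

\begin{thm}\label{thm:algebra}
Let $\Omega$ be an equivariant skew form on $\frg$ with trivial kernel.
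\begin{enumerate}
\item $\frg$ has a decomposition \eqref{eq:structure} with the properties listed in Theorem \ref{mthm:symplectic}.
\item If $\frv\neq0$, there are a two-dimensional abelian ideal $\fre$ of $\frg$, a complex structure $I$ on $\fre$ and a non-zero $\lambda\in\frg^*$ such that
\begin{equation}\label{eq:special}
[x,e]=\lambda(x)Ie\quad(x\in\frg,\ e\in\fre),\qquad\Omega(\fre,\ker\lambda)=0.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{A Casimir argument}

The following lemma is proved in the manner of Whitehead's lemmas.

\begin{lem}\label{lem:casimir}
Let $\frc$ be a Lie algebra of compact type, $E$ an orthogonal $\frc$-module, and $\beta$ a bilinear map from $\frc\times E$ to a vector space. If $\beta(x,ye)=\beta(y,xe)$ for all $x,y\in\frc$ and $e\in E$, then $\beta(\frc,[\frc,\frc]E)=0$.
\end{lem}

\begin{proof}
Let $(c_i)$ be an orthonormal basis of $\frc$ for an invariant positive definite scalar product. The operator $\Delta=\sum_ic_i^2$ on $E$ commutes with $\frc$, and its kernel is the space of invariants, which is orthogonal to $\frc E$. So $\Delta$ is invertible on the submodule $E'=[\frc,\frc]E$. Put $\psi(e)=\sum_i\beta(c_i,c_ie)$. Then
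\[
\beta(y,\Delta e)=\sum_i\beta(c_i,yc_ie)=\psi(ye)+\sum_{i,j}\langle[y,c_i],c_j\rangle\,\beta(c_i,c_je)=\psi(ye),
\]
since the double sum contracts a skew-symmetric matrix with a symmetric one. Consequently $\psi(xye)=\beta(x,y\Delta e)$ is symmetric in $x$ and $y$, which means $\psi(E')=0$. For $e\in E'$ we get $\beta(y,\Delta e)=\psi(ye)=0$, and $\Delta E'=E'$.
\end{proof}

\subsection{The Levi factor}

For the rest of this section $\Omega$ has trivial kernel. Put
\[
\frn=\ker\varrho,\qquad\frc=\frg/\frn,\qquad\frb=\{b\in\frn\mid\Omega(b,\frn)=0\}.
\]
As a subalgebra of $\mathfrak{so}(U)$, the Lie algebra $\frc$ is of compact type. For $n\in\frn$, the equation $\varrho(n)\Omega(x,y)=0$ reads
\begin{equation}\label{eq:sym}
\Omega([x,n],y)=\Omega([y,n],x)\qquad(x,y\in\frg).
\end{equation}
Take $y=n'\in\frn$. The right-hand side is then skew-symmetric in $n,n'$, and therefore
\begin{equation}\label{eq:selfadj}
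\Omega([n',n],x)=\Omega([x,n],n')=\Omega(n,[x,n'])=\tfrac12\varrho(x)\Omega(n,n').
\end{equation}
These identities correspond to \cite[Lemma 4.1]{BGZ}.

\begin{lem}\label{lem:layers}
The subspace $\frb$ is an ideal with $[\frn,\frn]\subseteq\frb$ and $[\frn,\frb]=0$. Both $\frn/\frb$ and $\frb$ are orthogonal $\frc$-modules, on which $[\frc,\frc]$ acts trivially.
\end{lem}

\begin{proof}
Taking $n'\in\frb$ in \eqref{eq:selfadj} gives $[x,n']\in\frb$ and $[n',n]=0$. Taking $x\in\frn$ gives $[\frn,\frn]\subseteq\frb$.

The map $n\mapsto\Omega(n,\cdot)|_{\frn}$ embeds $\frn/\frb$ in $\Hom(\frn,U)$. By \eqref{eq:selfadj}, it transforms $\ad(x)$ into composition with $\frac12\varrho(x)$. So $\frn/\frb$ is an orthogonal module. On it, $[x,y]$ acts both by $\frac12[\varrho(x),\varrho(y)]$ and by $\frac14[\varrho(x),\varrho(y)]$, hence trivially.

The map $b\mapsto\Omega(b,\cdot)$ is an equivariant embedding of $\frb$ in the orthogonal module $\Hom(\frc,U)$. By \eqref{eq:sym}, Lemma \ref{lem:casimir} applies to $E=\frb$ and $\beta(x,b)=\Omega(b,x)$. It shows that $[\frc,\frc]\frb$ lies in the kernel of $\Omega$, which is trivial.
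\end{proof}

Let $\frg=\frk\ltimes\frr$ be a Levi decomposition. Since $\frn$ is nilpotent and $\frc$ is of compact type, $\frk\cong[\frc,\frc]$ is compact and $[\frg,\frr]\subseteq\frn\subseteq\frr$. By Lemma \ref{lem:layers}, $\frk$ acts trivially on $\frr/\frn$, $\frn/\frb$ and $\frb$. Complete reducibility yields
\[
\frg=\frk\times\frr.
\]

\subsection{The radical}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
Let $\fra$ be a Cartan subalgebra of $\frr$, and let $\frr=\fra\oplus\frv$ be the Fitting decomposition. Thus $\frv\otimes\CC$ is the sum of the generalized weight spaces $\frv_\alpha$ of $\fra$ with $\alpha\neq0$, and $\frv=[\fra,\frv]\subseteq\frn$. We extend $\Omega$ complex bilinearly. By \eqref{eq:selfadj}, $\fra$ acts on $\frn$ by self-adjoint operators, so that
\begin{equation}\label{eq:orth}
\Omega(\fra\cap\frn,\frv)=0,\qquad\Omega(\frv_\alpha,\frv_{\alpha'})=0\quad(\alpha\neq\alpha').
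\end{equation}

Let $a\in\fra$, and let $\varphi$ be the nilpotent Jordan part of $\ad(a)$ on $\frg$. The operator $\varrho(a)$ is semisimple, and an intertwining map also intertwines Jordan parts. Hence $\varphi$ is skew for $\Omega$, that is, $S(x,y)=\Omega(\varphi x,y)$ is symmetric. Since $\ad(a)$ is semisimple on $\frg/\frn$ and on $\frn/\frb$, we have $\varphi\frg\subseteq\frn$ and $\varphi\frn\subseteq\frb$. We check that $S=0$:
\begin{itemize}
\item $S(\frk,\frg)=0$, since $\varphi\frk=0$.
\item $S(\frv,\frv)=0$, since $\varphi\frv\subseteq\frb$.
\item $S(\fra,\frv)=0$, by \eqref{eq:orth} and $\varphi\fra\subseteq\fra\cap\frn$.
\item On $\fra$ we have $\varphi=\ad(a)$. The trilinear map $\Omega([a,x],y)$ on $\fra$ is thus skew-symmetric in $a,x$ and symmetric in $x,y$. Such a map vanishes, so $S(\fra,\fra)=0$.
\end{itemize}
Therefore $\varphi=0$. It follows that $\fra$ is abelian and acts semisimply. The eigenvalues are imaginary by Lemma \ref{lem:layers}.

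Let $v\in\frv_\alpha$ and $v'\in\frv_{\alpha'}$ with $\alpha\neq\alpha'$. The expression $\Omega([v',v],x)=\Omega([x,v],v')$ vanishes for $x\in\frk$ as $[\frk,\frr]=0$, for $x\in\fra$ by \eqref{eq:orth}, and for $x\in\frv$ as $[\frn,\frn]\subseteq\frb$. So $[v',v]=0$. Since also $[\frv_\alpha,\frv_\alpha]\subseteq\frv_{2\alpha}$, the subspace $\frv$ is an ideal. It lies in $\frn$, which is at most two-step nilpotent by Lemma \ref{lem:layers}. This proves (1).

For (2), suppose first that $[\fra,\frb]=0$. For $a\in\fra$ and $n,n'\in\frn$, equation \eqref{eq:selfadj} gives
\[
\varrho(a)^2\Omega(n,n')=2\varrho(a)\Omega([n',n],a)=2\Omega([a,[n',n]],a)=0.
\]
As $\varrho(a)$ is semisimple, $\varrho(a)\Omega(n,n')=0$, that is, $[a,n]\in\frb$. Then $\frv=[\fra,\frv]\subseteq\frb$, and hence $\frv=[\fra,\frv]=0$.

So if $\frv\neq0$, then $\frb$ contains a non-trivial irreducible $\fra$-submodule $\fre$, necessarily of dimension two. It is centralized by $\frk$ and $\frn$. Hence it is an abelian ideal on which $\frg$ acts as in \eqref{eq:special}. Finally, \eqref{eq:sym} with $n=e$, $\lambda(x)=1$ and $y\in\ker\lambda$ gives $\Omega(Ie,y)=0$.
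\end{proof}

\section{Application to almost symplectic homogeneous spaces}

\subsection{Structure of the group}

\begin{proof}[Proof of Theorem \ref{mthm:symplectic}]
The form $\omega$ defines an equivariant skew form on $\frg$. Its kernel is trivial, because $\omega$ is non-degenerate and the action is transitive and effective. Theorem \ref{thm:algebra} gives \eqref{eq:structure}.

The connected subgroup $K$ with Lie algebra $\frk$ is compact and normal. So $M/K$ is a homogeneous space of the connected solvable Lie group $G/K$, and it has a finite invariant measure. By Mostow's theorem \cite[Theorem 6.2]{mostow}, such a space is compact. Hence $M$ is compact.
\end{proof}

\subsection{Additional invariant structures}

\begin{proof}[Proof of Corollary \ref{mcor:equiv}]
If (4) holds, then $\Ad(G)$ is compact. An invariant positive definite scalar product on $\frg$ induces an invariant Riemannian metric on $M$, whose isometry group is compact since $M$ is. This gives (1). If (1) holds, then $G$ preserves a Riemannian metric. It then preserves the Levi-Civita connection, and also the almost complex structure obtained from the polar decomposition of $\omega$. This gives (2) and (3).

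Now assume $\frv\neq0$. We show that (3) and (2) both fail. Let $\fre$, $I$, $\lambda$ be as in \eqref{eq:special}, and let $p\in M$. The subspace $(\ker\lambda)(p)$ has codimension at most one and is $\omega$-orthogonal to $\fre(p)$. So $\dim\fre(p)\leq1$. Moreover $\fre(p)\neq0$, since an ideal that vanishes at one point vanishes everywhere. Hence there is $e\in\fre$ with $e(p)=0$ such that $f=Ie$ satisfies $f(p)\neq0$. The linearization of $e$ at $p$ is
\[
x(p)\mapsto[x,e](p)=\lambda(x)f(p).
\]
It has real rank one and so commutes with no complex structure. Thus (3) fails.

Suppose that $G$ preserves a connection $\nabla$. Fix $0\neq e_0\in\fre$. By the Poincar\'e recurrence theorem, we may choose $p$ recurrent for the flow of $e_0$, with $e_0(p)\neq0$. Take $e$ and $f$ as above, and let $\phi_t$ be the flow of $f$. We have $e_0=sf+s'e$ with $s\neq0$. Since $\fre$ is abelian and $e(p)=0$, the flow of $e_0$ moves $p$ to $\phi_{st}(p)$, and $e$ vanishes at all these points. So $\phi_{t_j}(p)\to p$ for some sequence with $|t_j|\to\infty$. By \eqref{eq:special},
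\begin{equation}\label{eq:shear}
(\phi_t)_*x=x-t\lambda(x)e\qquad(x\in\frg).
\end{equation}
Evaluation at $\phi_t(p)$ gives $D\phi_t(x(p))=x(\phi_t(p))$. Thus the one-jets of $\phi_{t_j}$ at $p$ converge to that of the identity. By Section \ref{sec:affine}, $\phi_{t_j}$ converges to the identity in $\Aff(M,\nabla)$. Continuity of the adjoint representation of this group yields $(\phi_{t_j})_*x\to x$, which contradicts \eqref{eq:shear}. Thus (2) fails.
\end{proof}

\subsection{Example}

The following construction is an elliptic variant of \cite[Example 4.9]{BGZ}.

\begin{example}\label{ex:heis}
Let $V=\CC^2\times\CC$ be the complex Heisenberg group, with product
\[
(w,\zeta)(w',\zeta')=(w+w',\zeta+\zeta'+\tfrac12\det(w,w')).
\]
Let $G=S^1\ltimes V$, where the circle acts by $(e^{it}w,e^{2it}\zeta)$. Then $\frg=\RR a\oplus\CC^2\oplus\CC$, with non-zero brackets $[a,w]=iw$, $[a,\zeta]=2i\zeta$ and $[w,w']=\det(w,w')$. Define a skew-symmetric form on $\frg$ by
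\[
\omega(w,w')=\operatorname{Re}\det(w,w'),\qquad\omega(a,\zeta)=\operatorname{Re}(i\zeta),
\]
all other pairings of the summands being zero. It is invariant by $\Ad(V)$. Indeed, the only condition that is not immediate is $\omega([w,a],w')+\omega(a,[w,w'])=0$, which holds by definition. The kernel of $\omega$ is the real axis in the summand $\CC$. This is the Lie algebra of the closed cocompact subgroup
\[
H=\{(w,\zeta)\in V\mid w\in\ZZ[i]^2,\ \operatorname{Im}\zeta\in\tfrac12\ZZ\}.
\]
So $\omega$ defines an invariant non-degenerate two-form on the compact six-manifold $G/H$. The action is effective, because the identity is the only element of $H$ whose $S^1$-orbit stays in $H$. Here $\frv$ is the nilradical of $\frg$, and it is not abelian.
\end{example}

\section{Almost pseudo-Hermitian manifolds of cohomogeneity at most one}

In this section $M$ is almost pseudo-Hermitian of finite volume, and $G=\Aut(M)^\circ$ has Lie algebra $\frg$.

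\subsection{Orbits of codimension one}

Assume for now that the largest orbits of $G$ have codimension exactly one. Their union $M'$ is open and invariant, and $p\mapsto\frg(p)$ is a smooth hyperplane field on $M'$. Let $\nu$ be a local vector field spanning its $\g$-orthogonal line field. We allow $\nu$ to be isotropic. Then $J\nu$ spans the $\omega$-orthogonal line field. Put
\[
\frj_{\g}=\{x\in\frg\mid x\in\RR\nu\text{ on }M'\},\qquad
\frj_\omega=\{x\in\frg\mid x\in\RR J\nu\text{ on }M'\}.
\]
Thus $\frj_\omega$ is the kernel of the equivariant skew form defined by $\omega$ on $M'$. In particular, it is an ideal.

\begin{lem}\label{lem:kernels}
$\dim\frj_{\g}\leq1$, $\dim\frj_\omega\leq1$ and $\frj_{\g}\cap\frj_\omega=0$.
\end{lem}

\begin{proof}
Let $x\in\frj_{\g}$ vanish at $p\in M'$. Locally $x=u\nu$ for a function $u$, so the linearization of $x$ at $p$ has real rank at most one. It commutes with $J$, hence is zero, and $x=0$ by Section \ref{sec:affine}. So evaluation at $p$ embeds $\frj_{\g}$ in a line. The same argument applies to $\frj_\omega$. An element of the intersection vanishes on $M'$, hence everywhere.
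\end{proof}

\begin{lem}\label{lem:unitary}
Let $n\in\frg$ with $\ad(n)$ nilpotent. If $[n,\frg](p)+\RR J\nu(p)$ has dimension at most two for all $p\in M'$, then $[n,\frg]\subseteq\frj_{\g}$.
\end{lem}

\begin{proof}
Fix $p\in M'$ and write $W=\frg(p)$ and $\nu=\nu(p)$. By \eqref{eq:nilinv}, $\ad(n)$ is skew for the pullbacks of both $\g_p$ and $\omega_p$ to $\frg$. Its complex linear extension is therefore skew for the pullback of $\g_p$ by $\ev_p$. Since $\ev_p$ is onto, the kernel of this pullback is $\ker\ev_p$. Hence $\ad(n)$ descends to a $\g_p$-skew complex linear endomorphism $A$ of $\Tan_pM$, with $A(W)=[n,\frg](p)$.

We may assume $A\neq0$. As $\dim A(W)\leq2$ and $W$ is a hyperplane, $A$ has real rank at most three. So its image $P$ is a complex line. If $A(W)=P$, then $J\nu\in P$ by hypothesis. Otherwise $\ker A\subseteq W$, and then $\nu\in(\ker A)^\perp=P$. In both cases $P$ is spanned by $\nu$ and $J\nu$. A $\g_p$-skew endomorphism with this image is a real multiple of
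\[
v\mapsto\g(v,\nu)J\nu-\g(v,J\nu)\nu.
\]
Since $\g(W,\nu)=0$, we obtain $A(W)\subseteq\RR\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:compact}]
By Lemma \ref{lem:criterion}, it suffices to show that $\frg$ is of compact type. Suppose that $G$ has an open orbit. It acts effectively on this orbit, and preserves $J$ and the form $\omega$ of finite volume there. The claim then follows from Corollary \ref{mcor:equiv}. We may thus assume that the largest orbits have codimension one.

The ideal $\frj_\omega$ is abelian by Lemma \ref{lem:kernels}, so its elements are $\ad$-nilpotent. They satisfy the hypothesis of Lemma \ref{lem:unitary}. Hence $[\frj_\omega,\frg]\subseteq\frj_{\g}\cap\frj_\omega=0$, and $\frj_\omega$ is central. Consequently, an element of $\frg$ is $\ad$-nilpotent as soon as its image in $\bar\frg=\frg/\frj_\omega$ is.

Apply Theorem \ref{thm:algebra} to $\bar\frg$, and suppose that $\frv\neq0$. Let $\tilde\fre\subseteq\frg$ be the preimage of the abelian ideal $\fre$, and view $\lambda$ as a linear form on $\frg$. The elements of $\tilde\fre$ are $\ad$-nilpotent. For $p\in M'$, the subspace $(\ker\lambda)(p)$ has codimension at most two in $\Tan_pM$. Its $\omega$-orthogonal space contains $J\nu(p)$, and it contains $\tilde\fre(p)$ by \eqref{eq:special}. As $\tilde\fre$ is an ideal, Lemma \ref{lem:unitary} gives $[\tilde\fre,\frg]\subseteq\frj_{\g}$. But $[\tilde\fre,\frg]$ projects onto the two-dimensional space $\fre$. This contradicts Lemma \ref{lem:kernels}.

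So $\bar\frg$ is of compact type. Then a Levi subalgebra of $\frg$ is compact, and the radical $\frr$ of $\frg$ satisfies $[\frr,\frg]\subseteq\frj_\omega$. In particular its elements are $\ad$-nilpotent and satisfy the hypothesis of Lemma \ref{lem:unitary}. Therefore $[\frr,\frg]\subseteq\frj_{\g}\cap\frj_\omega=0$, and $\frg$ is of compact type.
\end{proof}

\subsection{The full automorphism group}

Let $M$ be as in Theorem \ref{mthm:full}. Then $G$ is compact. Write $\frg=\frk\times\frz$, where $\frz$ is the Lie algebra of the maximal central torus $Z$ of $G$. Conjugation defines a homomorphism
\[
\Aut(M)\to\Aut(Z)\cong\GL(d,\ZZ),\qquad d=\dim Z,
\]
whose image we call $\Gamma$. Its kernel is compact, by Lemma \ref{lem:criterion} and the compactness of $\Aut(\frk)$. We have to study $\Gamma$.

Let $\frz_0\subseteq\frz$ be the span of the projections of all the subalgebras $\frg_p$, $p\in M$. It is $\Gamma$-invariant. As the stabilizers are compact, it is the Lie algebra of a subtorus of $Z$.

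\begin{lem}\label{lem:finite}
$\Gamma$ acts on $\frz_0$ through a finite group.
\end{lem}

\begin{proof}
Let $X\subseteq\frg$ be the set of fields having a zero at which their linearization has spectral radius at most one. This set is invariant by $\Aut(M)$, and its projection to $\frz$ spans $\frz_0$.

Choose a $G$-invariant Riemannian metric on $M$, with Levi-Civita connection $\nabla$, and a norm on $\frg$. A Killing field is determined by its one-jet at any point. By compactness there is thus $c>0$ with $|x(p)|+\|\nabla x(p)\|\geq c|x|$ for all $x\in\frg$ and $p\in M$. At a zero of $x$, the linearization $\nabla x(p)$ is skew, so its operator norm is its spectral radius. Hence $X$ is bounded. It follows that the restriction of $\Gamma$ to $\frz_0$ is bounded. Since it preserves a lattice, it is finite.
\end{proof}

Let $\mathcal{F}$ be the space of $G$-invariant one-forms $\beta$ on $M$ such that the function $\beta(x)$ is constant for every $x\in\frg$.

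\begin{lem}\label{lem:forms}
Every form in $\mathcal{F}$ is closed. For every $\alpha\in\frg^*$ that vanishes on $\frk+\frz_0$ there is $\hat\alpha\in\mathcal{F}$ with $\hat\alpha(x)=\alpha(x)$ for all $x\in\frg$.
\end{lem}

\begin{proof}
For $\beta\in\mathcal{F}$ and $x\in\frg$, Cartan's formula gives $\iota_xd\beta=0$. So $d\beta$ vanishes along the orbits of codimension at most one. These are dense by the principal orbit theorem, and $d\beta=0$.

The form $\alpha$ is $\Ad(G)$-invariant and vanishes on each $\frg_p$. On each orbit it thus defines an invariant one-form taking the value $\alpha(x)$ on $x$. Pull this form back to an invariant tubular neighbourhood by the equivariant retraction, and glue with an invariant partition of unity. (See \cite{bredon} for these facts on compact group actions.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:full}]
(1) We show that $\Gamma$ is finite. An exact one-form on $M$ has a zero, whereas $\hat\alpha$ has none if $\alpha\neq0$. So $\dim\frz/\frz_0\leq b_1(M)\leq1$. By Lemma \ref{lem:finite}, we may assume that $\dim\frz/\frz_0=1$. Let $\alpha\in\frg^*$ have kernel $\frk+\frz_0$.

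A subgroup of finite index in $\Aut(M)$ acts trivially on $\frz_0$ and $\frz/\frz_0$, and by inner automorphisms on $\frk$. Let $\phi$ belong to this subgroup. After composing with an element of $G$, which does not change its image in $\Gamma$, we have
\[
\phi_*x=x+\alpha(x)z\qquad(x\in\frg)
\]
for some $z\in\frz_0$. It remains to show that $z=0$.

The powers $\phi^k_*x=x+k\alpha(x)z$ are unipotent. By Lemma \ref{lem:bounded} and the remark following it, $\g(\phi_*^kx,\phi_*^ky)=\g(x,y)$ as functions on $M$, for all $k$. The term linear in $k$ gives
\[
\alpha(x)\g(z,y)+\alpha(y)\g(x,z)=0\qquad(x,y\in\frg),
\]
and hence $\g(z,\frg)=0$. As $z$ is central, $\beta=\g(z,\cdot)$ belongs to $\mathcal{F}$ and is closed. A Killing field with closed dual form is parallel. So if $z\neq0$, then $\beta$ has no zero. Since $\beta$ annihilates $\frg$ and $\hat\alpha(x)=\alpha(x)$, no non-trivial linear combination of $\hat\alpha$ and $\beta$ has a zero. Then $b_1(M)\geq2$, a contradiction.

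(2) Let $\tilde K$ be the simply connected group with Lie algebra $\frk$. Let $H$ be the stabilizer of a point $p$ in the finite cover $\tilde K\times Z$ of $G$. An automorphism of $M$ fixing $p$ induces by conjugation a pair
\[
(\sigma,\gamma)\in\Aut(\frk)\times\Aut(Z)\subseteq\Aut(\tilde K\times Z)
\]
that preserves $H$ and the pullbacks of $\g_p$ and $\omega_p$ to $\frg$. Conversely, such a pair induces an automorphism of $M=(\tilde K\times Z)/H$. Since $G$ is transitive, $\Gamma$ consists of the second components of these pairs.

Let $Y\subseteq Z$ be the projection of $H$. Its Lie algebra is $\frz_0$, and it is generated by $Y^\circ$ and finitely many torsion points. The stabilizer of a torsion point has finite index in $\Aut(Z)$. By Lemma \ref{lem:finite}, the subgroup $\Gamma_1\subseteq\Gamma$ that fixes $Y$ pointwise thus has finite index. If $\gamma$ fixes $Y$ pointwise, then $(\sigma,\gamma)$ preserves $H$ if and only if $\sigma$ lies in
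\[
C=\{\sigma\in\Aut(\frk)\mid(\sigma,1)H=H\}.
\]
This linear group is compact, hence real algebraic. So the pairs in $C\times\GL(\frz)$ that fix $\frz_0$ pointwise and preserve the two forms on $\frg$ form a real algebraic group. Its projection $L_1\subseteq\GL(\frz)$ has finite index in a real algebraic group $L$. Now $\Gamma_1$ is the subgroup of $L_1\cap\GL(d,\ZZ)$ fixing $Y$ pointwise, and so it has finite index in $\Lambda=L\cap\GL(d,\ZZ)$. The Zariski closure of $\Lambda$ is defined over $\QQ$, and its group of integer points is $\Lambda$. Hence $\Gamma$ is arithmetic.
\end{proof}

\subsection{Examples}

Both examples of Theorem \ref{mthm:sharp} come from one construction, in which a torus bundle is sheared along its fibers.

Let $P=(S^3)^m\to B=(\CC\mathrm{P}^1)^m$ be a product of Hopf fibrations. It is a principal bundle for $T=(S^1)^m$. Its standard connection form $\vartheta$ has values in $\frt=\RR^m$, is invariant by $\SU(2)^m$, and has curvature of type $(1,1)$. Let $\Sigma$ be a compact Riemann surface with a Hermitian metric $\g_\Sigma$. Assume that we are given, depending smoothly on $s\in\Sigma$:
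\begin{itemize}
\item a complex structure $I_s$ on $\frt$;
\item an element $F(s)\in T$ such that $dF:\Tan_s\Sigma\to(\frt,I_s)$ is injective and complex linear;
\item a complex complement $N_s$ of $dF(\Tan_s\Sigma)$ in $(\frt,I_s)$, with a Hermitian norm.
\end{itemize}
Put $M=\Sigma\times P$. Write a tangent vector as $v=(u,\xi,w)$, where $u$ and $\xi$ are its projections to $\Sigma$ and $B$, and $w=\vartheta(v)$. Decompose $w=dF(u')+w'$ with $w'\in N_s$, and set
\[
Jv=(J_\Sigma u,J_B\xi,I_sw),\qquad\g(v,v)=\g_\Sigma(J_\Sigma u,u')+|\xi|^2+|w'|^2,
\]
using the product of the Fubini--Study metrics on $B$. This is an almost pseudo-Hermitian structure of complex index one, and it is invariant by $\SU(2)^m$. The diffeomorphism $\phi(s,q)=(s,q\cdot F(s))$ covers the identity of $\Sigma\times B$ and has derivative
\[
(u,\xi,w)\mapsto(u,\xi,w+dF(u)).
\]
It preserves $J$. It also preserves $\g$, because it replaces $u'$ by $u'+u$ and $\g_\Sigma(J_\Sigma u,u)=0$. The derivatives of its powers are unbounded, so $\phi$ lies in no compact subgroup of $\Aut(M)$.

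\begin{proof}[Proof of Theorem \ref{mthm:sharp}]
(1) Take $m=4$ and identify $\frt$ with the quaternions $\HH$. Let $\Sigma=S^2$ be the round sphere of unit imaginary quaternions, with $J_\Sigma u=su$. Put
\[
I_sw=sw,\qquad F(s)=\exp_T(s),\qquad N_s=\RR+\RR s,
\]
with the Euclidean norm on $N_s$. Then $dF(u)=u$, so the conditions above hold, and all data are real analytic.

The $(1,0)$-forms on $M$ are generated by those of $\Sigma\times B$ and by the components of the $\HH\otimes\CC$-valued form $\eta=\vartheta-\sqrt{-1}\,s\vartheta$. We have
\[
d\eta=d\vartheta-\sqrt{-1}\,s\,d\vartheta-\sqrt{-1}\,ds\wedge\vartheta.
\]
The first two terms are of type $(1,1)$. So is the third, since $u\in\Tan_sS^2$ anticommutes with $s$ and therefore $(su)(sw)=uw$. By the Newlander--Nirenberg theorem, $J$ is integrable.

The maps $(s,q)\mapsto(s,q\cdot\exp_T(ts))$, $t\in\RR$, form a one-parameter group in $\Aut(M)$ that contains $\phi$. So $\Aut(M)^\circ$ is not compact. The orbits of $\SU(2)^4$ have codimension two. By Theorem \ref{mthm:compact}, the same holds for the orbits of $\Aut(M)^\circ$.

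(2) Take $m=2$ and $\Sigma=T=\CC/\ZZ[i]$ with a flat metric. Put $I_s=i$, $F=\mathrm{id}$ and $N_s=0$. The $(1,0)$-form $\vartheta_1+i\vartheta_2$ has differential of type $(1,1)$, so $J$ is integrable. The group $\Sigma\times\SU(2)^2$ acts transitively by automorphisms, and $\Aut(M)$ is not compact because it contains $\phi$.
\end{proof}

\begin{remark}
The complex manifold in (2) is the product of an elliptic curve and a Calabi--Eckmann manifold \cite{CE}. In (1), the Calabi--Eckmann structure on $(S^3)^4$ varies over $S^2$ as in the twistor family of a four-torus, a construction that goes back to Blanchard \cite{blanchard}. Shears of torus fibers also underlie the non-compact pseudo-Riemannian isometry groups in \cite{BGZsc}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGZ} O.~Baues, W.~Globke, A.~Zeghib, \emph{Rigidity of pseudo-Hermitian homogeneous spaces of finite volume}, arXiv:2006.05780.

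\bibitem{BGZsc} O.~Baues, W.~Globke, A.~Zeghib, \emph{Simply connected indefinite homogeneous spaces of finite volume}, arXiv:1807.02430.

\bibitem{BAZ} A.~Ben Ahmed, A.~Zeghib, \emph{On homogeneous Hermite-Lorentz spaces}, arXiv:1106.4145.

\bibitem{blanchard} A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{73} (1956), 157--202.

\bibitem{bredon} G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CE} E.~Calabi, B.~Eckmann, \emph{A class of compact, complex manifolds which are not algebraic}, Ann. of Math. \textbf{58} (1953), 494--500.

\bibitem{dambra} G.~D'Ambra, \emph{Isometry groups of Lorentz manifolds}, Invent. Math. \textbf{92} (1988), 555--565.

\bibitem{DG} J.~Dorfmeister, Z.-D.~Guan, \emph{Classification of compact homogeneous pseudo-K\"ahler manifolds}, Comment. Math. Helv. \textbf{67} (1992), 499--513.

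\bibitem{gromov} M.~Gromov, \emph{Rigid transformations groups}, in: G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33, Hermann, 1988, 65--139.

\bibitem{kobayashi} S.~Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem{mostow} G.~D.~Mostow, \emph{Homogeneous spaces with finite invariant measure}, Ann. of Math. \textbf{75} (1962), 17--37.

\bibitem{zimmer} R.~J.~Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\bibitem{ZB} P.~B.~Zwart, W.~M.~Boothby, \emph{On compact, homogeneous symplectic manifolds}, Ann. Inst. Fourier \textbf{30} (1980), 129--157.

\end{thebibliography}

\end{document}
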